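# A short proof of Poincaré duality in equivariant ordinary homology

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $G$ be a compact Lie group and $M$ a closed smooth $G$-manifold. Bredon homology does not satisfy Poincaré duality for $M$, and grading on $RO(G)$ does not repair this. The tangent representation varies from orbit to orbit, so there is no single degree in which a fundamental class could lie. When $G$ is infinite, the orbits also have dimensions of their own.

Costenoble and Waner [CW] overcame both difficulties. They graded ordinary homology and cohomology on representations $\gamma$ of the equivariant fundamental groupoid, and used a dimension function $\delta$ to record how much an orbit adds to the dimension of a cell. Their main theorem is that $M$ has a fundamental class and that
$$-\cap[M]\colon H^{\gamma}_{G,\delta}(M;\overline T)\longrightarrow H^{G,\mathscr L-\delta}_{\tau-\gamma}(M;\overline T)$$
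is an isomorphism. We give a short proof in the same generality, together with Lefschetz duality and the Thom isomorphism.

The existing proof has two hard parts. First, a representation of the fundamental groupoid need not come from a bundle, yet it must be used to twist the category on which coefficient systems are defined. This is done in [CW, 2.5.4] by calculating all the morphism groups with an equivariant general position theorem and controlling composition with equivariant vector fields. The second part is duality itself, for which [CW] refers either to a patching argument or to the parametrized Atiyah duality theorem of May and Sigurdsson [MS].

We replace the first part by a connectivity estimate. Every representation comes from a spherical fibration after pulling back along a map with simply connected fibers, and such a pullback does not change the category in question. No morphism group has to be calculated. The argument also covers spherical representations, as conjectured in [CW, 2.5.5]. We replace the second part by a bisection of the orbit space, which reduces duality to the Wirthmüller isomorphism for one orbit.

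Section 1 collects the background. Section 2 proves the connectivity estimate and constructs the twisting. Sections 3–5 construct the theories and their products, and Section 6 proves the theorems. No result of [CW] is used. Remarks 2.4, 4.2 and 5.2 check that our coefficient systems, groups and products are the ones defined there.

### History

The theory for finite groups is in [CW92], and its grading is developed in [CMW]. An exposition of the cellular theory for finite groups is given in [BLMPT].

Duality with coefficients in a parametrized spectrum is proved in [MS, Chapter 18]. Cnossen [Cn] recast it in ∞-categorical terms, and Hilman, Kirstein and Kremer [HKK, 4.4.2] deduced it for closed manifolds from nonequivariant duality using geometric fixed points. These results concern the second part above. We use none of them.

Several of our devices are borrowed. Twisting by maps to a Picard space follows [ABG]. Eilenberg–Mac Lane spectra are built by killing homotopy groups, as in [CW, §3.4]. Proving duality for all compact subsets at once is classical [Do, VIII.7], and the bisection is the one used to show that the complement of an embedded disc is acyclic [Ha, 2B.1].

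## 1. Parametrized spectra and gradings

Subgroups are closed. We regard $G$-spaces as presheaves of spaces on the topological orbit category, and all limits and colimits are homotopy limits and colimits.

For a $G$-space $B$, let $\mathscr S_B$ be the ∞-category of genuine $G$-spectra over $B$. It is the limit, over all orbits $x\colon G/H\to B$, of the ∞-categories of $H$-spectra. We write $E_x=x^*E$ for the fiber of $E$ at $x$. We need only the following formal properties; see [Cn, §4.1], and [MS] for a point-set treatment.

1. $\mathscr S_B$ is presentable, stable and closed symmetric monoidal, with unit $S_B$. Pullback $f^*$ is symmetric monoidal and preserves colimits. Equivalences are detected on fibers.
2. The functor $f^*$ has a left adjoint $f_!$, which satisfies base change for pullback squares and the projection formula $f_!(X\wedge f^*E)\simeq f_!X\wedge E$. For a projection of orbits, $f^*$ is restriction and $f_!$ is induction.
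3. The suspension spectrum functor from ex-spaces over $B$ is symmetric monoidal, preserves colimits, and commutes with $f^*$ and $f_!$. We omit it from the notation.

For a pair of spaces over $B$, we write $X/X'$ for the cofiber of $X'_+\to X_+$ over $B$. We write $\operatorname{map}(X,E)$ for the mapping spectrum and $[X,E]$ for its $\pi_0$. With $\rho\colon B\to *$ the projection, put
$$X\odot E=(\rho_!(X\wedge E))^G,\qquad \langle X,E\rangle=\pi_0(X\odot E).$$
The pairing $\odot$ is symmetric and preserves colimits in each variable.

Let $\mathscr L(G/H)$ be the tangent representation at the identity coset, regarded as the orthogonal complement of the Lie algebra of $H$ in that of $G$. Embedding $G/H$ in a representation and collapsing onto a tubular neighborhood gives a stable map $t\colon S\to G_+\wedge_H S^{-\mathscr L(G/H)}$. The following classical theorem has a direct proof that does not use duality for manifolds; see [LMS, II.6] or [Sch, §3.2].

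**Theorem 1.1 (Wirthmüller isomorphism).** *For every $H$-spectrum $Y$, inducing up and composing with $t$ gives a natural isomorphism*
$$\pi_n^H(Y)\cong\pi_n^G\bigl(G_+\wedge_H(S^{-\mathscr L(G/H)}\wedge Y)\bigr).$$

**Definition 1.2** ([CW, §1.1]). Let $\mathscr F$ be a family of subgroups. A *familial dimension function* $\delta$ assigns to each $H\in\mathscr F$ an $H$-subspace $\delta(G/H)\subset\mathscr L(G/H)$, compatibly with conjugation, so that
$$\delta(G/H)\subset\delta(G/J)\quad\text{and}\quad(\mathscr L-\delta)(G/H)\subset(\mathscr L-\delta)(G/J)\qquad\text{for }J\le H.$$

Then $\mathscr L-\delta$ is also a dimension function. The basic examples are $0$ and $\mathscr L$, defined on all subgroups.

We fix $\delta$ and assume that the isotropy groups of $B$ lie in $\mathscr F$. This is the hypothesis of the duality theorem. A general base is treated by pulling back to $B\times E\mathscr F$, which changes none of the fixed sets that a theory with dimension function $\delta$ can see.

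Let $\operatorname{Pic}$ be the $G$-space whose $H$-fixed set is the space of invertible $H$-spectra. By the definition of $\mathscr S_B$ as a limit, a map $B\to\operatorname{Pic}$ is the same as an invertible spectrum over $B$. The fundamental groupoid $\Pi B$ of [CMW] is the fibered category associated with the presheaf taking $G/H$ to the 1-type of $B^H$. We use the same symbol for this presheaf.

**Definition 1.3.** A *grading* on $B$ is a map $\gamma\colon\Pi B\to\Pi\operatorname{Pic}$.

Thus $\gamma$ assigns an invertible $H$-spectrum $S^{\gamma(x)}$ to each orbit $x\colon G/H\to B$ and a homotopy class of equivalences to each path class, compatibly with maps of orbits. Gradings can be added and subtracted. Every virtual representation of $\Pi B$, orthogonal or spherical, gives a grading by passing to spheres.

An invertible spectrum $\xi$ over $B$ determines a grading $[\xi]$, and we call $\xi$ a *lift* of that grading. For a vector bundle $\tau$ we abbreviate $[S^\tau]$ to $\tau$.

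## 2. The stable fundamental groupoid

**Definition 2.1.** The *cell* at $x\colon G/H\to B$ is
$$P_x=P_x^{\delta,\gamma}=x_!\sigma_x,\qquad\text{where }\sigma_x=S^{\gamma(x)-\delta(G/H)}.$$
The category $\widehat\Pi_{\delta,\gamma}B$ has the orbits over $B$ as objects and the groups $[P_x,P_y]$ as morphisms. We write $\widehat\Pi_\delta B$ when $\gamma=0$.

A map out of $P_x$ is a map of $H$-spectra from $\sigma_x$ to a fiber, and the fiber of a suspension spectrum is the suspension spectrum of the homotopy fiber. Stable maps from cells to ex-spaces are therefore the same here as in the point-set model used in [CW].

Call a map of $G$-spaces a *simply connected cover* if on every fixed set its homotopy fibers are nonempty and simply connected.

**Lemma 2.2.**

*(a) For every $G$-space $Y$, the spectrum $\operatorname{map}(P_x,P_y\wedge Y_+)$ is connective.*

*(b) If $q\colon B'\to B$ is a simply connected cover, then $q_!\colon\widehat\Pi_{\delta,q^*\gamma}B'\to\widehat\Pi_{\delta,\gamma}B$ is an equivalence of categories.*

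*Proof.* Let $x\colon G/H\to B$ and $y\colon G/K\to B$. Let $Z=G/H\times_BG/K$ be the homotopy pullback, with projections $a$ and $b$. For a $G$-space $W$ over $Z$, put
$$\Phi(W)=\operatorname{map}\bigl(\sigma_x,\;a_!(W_+\wedge b^*\sigma_y)\bigr).$$
Invertible $H$-spectra are compact, so $\Phi$ preserves colimits. Base change gives $\Phi(Z\times Y)\simeq\operatorname{map}(P_x,P_y\wedge Y_+)$.

Suppose that $W=G/J$ is an orbit. After conjugating $H$ and $K$, we may assume that its maps to $G/H$ and $G/K$ are projections. The map $W\to Z$ includes a path from $x$ to $y$ in $B^J$, so $S^{\gamma(x)}\simeq S^{\gamma(y)}$ as $J$-spectra. The projection formula and Theorem 1.1 give
$$\pi_n\Phi(G/J)\cong\pi_n^H\bigl(H_+\wedge_JS^{\delta(G/H)-\delta(G/K)}\bigr)\cong\pi_n^J(S^R),$$
where
$$\begin{aligned}R&=\mathscr L(H/J)+\delta(G/H)-\delta(G/K)\\&=\bigl(\delta(G/J)-\delta(G/K)\bigr)+\bigl((\mathscr L-\delta)(G/J)-(\mathscr L-\delta)(G/H)\bigr).\end{aligned}$$
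By Definition 1.2, both summands are actual representations. Hence $\Phi(G/J)$ is connective, and attaching a cell $G/J\times D^n$ to $W$ changes $\Phi(W)$ by an $n$-connective cofiber. Every $W$ is built from such cells, which proves (a).

For (b), every orbit over $B$ lifts to $B'$. Choose lifts of $x$ and $y$, and let $Z'=G/H\times_{B'}G/K$. The homotopy fibers of $(Z')^J\to Z^J$ are spaces of paths between two points in a homotopy fiber of $q^J$. They are therefore nonempty and connected. So, up to equivalence, $Z$ is obtained from $Z'$ by attaching cells of dimension at least 2. It follows that $\pi_0\Phi(Z')\to\pi_0\Phi(Z)$ is an isomorphism, and this is the map induced by $q_!$. ∎

**Theorem 2.3.** *There is a unique isomorphism $\psi_\gamma\colon\widehat\Pi_\delta B\to\widehat\Pi_{\delta,\gamma}B$, the identity on objects, with the following property. For every map $q\colon B'\to B$, every lift $\xi$ of $q^*\gamma$, and every morphism $f$ of $\widehat\Pi_\delta B'$,*
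$$\psi_\gamma(q_!f)=q_!(\xi\wedge f).\tag{2.1}$$

*Proof.* Take $B'=B\times_{\Pi\operatorname{Pic}}\operatorname{Pic}$, with its tautological lift $\xi$. The map from a space to its 1-type has simply connected homotopy fibers, so $q\colon B'\to B$ is a simply connected cover. Lemma 2.2 and the invertibility of $\xi$ give equivalences
$$\widehat\Pi_\delta B\xleftarrow{\ q_!\ }\widehat\Pi_\delta B'\xrightarrow{\ \xi\wedge-\ }\widehat\Pi_{\delta,q^*\gamma}B'\xrightarrow{\ q_!\ }\widehat\Pi_{\delta,\gamma}B.$$
Choose a lift to $B'$ of each orbit, and define $\psi_\gamma$ by (2.1).

Two lifts of one orbit are joined by a path in the homotopy fiber. The isomorphisms of cells induced by this path correspond under $\xi\wedge-$, and $q_!$ takes both to the identity. So the choices do not matter.

Any other pair $(q,\xi)$ is pulled back from this one along a map over $B$. For such a pair, (2.1) follows from the projection formula. ∎

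The same cover can be used for $\gamma$ and $[\zeta]+\gamma$ when $\zeta$ is an invertible spectrum over $B$. Thus
$$\psi_{[\zeta]+\gamma}(f)=\zeta\wedge\psi_\gamma(f).\tag{2.2}$$

**Remark 2.4.** The isomorphism of [CW, 2.5.4] is defined on composites of three maps: a transfer over an orbit, the map given by a path of orbits, and a projection over an orbit. It smashes the first and third with the sphere that $\gamma$ assigns to the orbit, and inserts into the second the value of $\gamma$ on the path. Apply (2.1) with $B'$ an orbit or the product of an orbit and an interval. We see that $\psi_\gamma$ does the same, so the two isomorphisms agree.

We also need to reverse variance. Put $P_x^\vee=P_x^{\mathscr L-\delta,-\gamma}=x_!\sigma_x^\vee$, so that $\sigma_x^\vee\wedge\sigma_x\simeq S^{-\mathscr L(G/H)}$. The natural map $x_!(\sigma_x^\vee\wedge\sigma_x)\to P_x^\vee\wedge P_x$ takes $t$ to a class $\eta_x\in\langle P_x^\vee,P_x\rangle$.

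**Proposition 2.5.** *Evaluation on $\eta_x$ gives natural isomorphisms*
$$[P_x,E]\cong\langle P_x^\vee,E\rangle,\qquad[P_x^\vee,X]\cong\langle X,P_x\rangle.$$
*They determine an isomorphism $D\colon(\widehat\Pi_{\delta,\gamma}B)^{\mathrm{op}}\to\widehat\Pi_{\mathscr L-\delta,-\gamma}B$, and $D\psi_\gamma=\psi_{-\gamma}D$.*

*Proof.* By the projection formula,
$$\langle P_x^\vee,E\rangle=\pi_0^G\bigl(G_+\wedge_H(S^{-\mathscr L(G/H)}\wedge\sigma_x^{-1}\wedge E_x)\bigr).$$
The first map is therefore Theorem 1.1 for $Y=\sigma_x^{-1}\wedge E_x$. The second follows by symmetry.

For $f\colon P_x\to P_y$, define $Df\colon P_y^\vee\to P_x^\vee$ by the equation $(Df\wedge1)_*\eta_y=(1\wedge f)_*\eta_x$. Under the first isomorphism, $f^*$ corresponds to $(Df)_*$. Hence $D$ is a functor, and it is bijective on morphisms.

For $q\colon B'\to B$ and $\xi$ invertible, consider the natural maps
$$\langle X,E\rangle\to\langle q_!X,q_!E\rangle,\qquad\langle X,E\rangle\cong\langle\xi^{-1}\wedge X,\xi\wedge E\rangle.$$
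Both preserve the classes $\eta_x$, since each of these is pushed forward from the class $t$ over an orbit. Thus $D(q_!f)=q_!Df$ and $D(\xi\wedge f)=\xi^{-1}\wedge Df$. The last assertion now follows from (2.1). ∎

## 3. The representing spectra

A *coefficient system* $\overline T$ is a contravariant additive functor from $\widehat\Pi_\delta B$ to abelian groups. Through $D$, it is equally a covariant functor on $\widehat\Pi_{\mathscr L-\delta}B$.

For a spectrum $E$ over $B$, put $\overline\pi_nE(x)=[\Sigma^nP_x,E]$. This is a coefficient system by way of $\psi_\gamma$. We call $E$ *$k$-connective* if $\overline\pi_nE=0$ for $n<k$, and *connective* if this holds with $k=0$.

**Proposition 3.1.** *The $\overline\pi_n$ detect equivalences, and every $k$-connective spectrum is built from cells $\Sigma^nP_x$ with $n\ge k$. For each $\overline T$ there is a spectrum $H\overline T^\gamma$ with $\overline\pi_0=\overline T$ and $\overline\pi_n=0$ for $n\ne0$. For connective $X$,*
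$$[X,H\overline T^\gamma]\cong\operatorname{Hom}(\overline\pi_0X,\overline T).$$
*In particular, $H\overline T^\gamma$ is unique up to a unique isomorphism in the homotopy category.*

*Proof.* Suppose that $\overline\pi_*E=0$, and let $x\colon G/H\to B$. Closed subgroups satisfy the descending chain condition, so we may assume inductively that $E_x$ restricts to zero on every proper subgroup of $H$. Then so does $\sigma_x^{-1}\wedge E_x$. Its $H$-homotopy groups are $\overline\pi_*E(x)=0$, so $E_x=0$.

The cells are compact, because $x^*$ preserves colimits. By Lemma 2.2(a), a wedge of cells $\Sigma^nP_x$ is $n$-connective, and its $\overline\pi_n$ is free on its summands. The usual inductive construction of a CW approximation therefore applies, and gives the second assertion.

To construct $E=H\overline T^\gamma$, realize a free presentation of $\overline T$ by a map between wedges of cells $P_x$, and take the cofiber. Then kill $\overline\pi_n$ for $n=1,2,\dots$ by attaching cells of dimension $n+1$.

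Finally, let $X$ be connective, with skeleta $X^n$. Cells of dimension at least 2 do not affect $[X,E]$. The group $[X^1,E]$ consists of the homomorphisms $\overline\pi_0X^0\to\overline T$ that kill the attaching maps of the 1-cells. This is $\operatorname{Hom}(\overline\pi_0X,\overline T)$. ∎

**Definition 3.2.** For an ex-space or spectrum $X$ over $B$, set
$$\tilde H^{\gamma+n}_{G,\delta}(X;\overline T)=[X,\Sigma^nH\overline T^\gamma],\qquad\tilde H_{-\gamma+n}^{G,\mathscr L-\delta}(X;\overline T)=\pi_n(X\odot H\overline T^\gamma).$$
The groups of a pair are the reduced groups of its cofiber. We omit $\delta$ when it is $0$, and write $\mathscr H$ for the theories with dimension function $\mathscr L$.

If $\zeta$ is an invertible spectrum over $B$, then (2.2) and uniqueness give
$$H\overline T^{[\zeta]+\gamma}\simeq\zeta\wedge H\overline T^\gamma.\tag{3.1}$$
This includes the suspension isomorphisms.

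## 4. Cellular homology and cohomology

A *CW spectrum of type $(\delta,\gamma)$* is the colimit $X$ of a sequence $X^n$, $n\in\mathbb Z$, in which $X^n/X^{n-1}$ is a wedge of cells $\Sigma^nP_x^{\delta,\gamma}$ and $X^n=0$ for $n\ll0$. We also allow unions of sequences of such spectra along inclusions of subcomplexes. The *cellular chains* of $X$ are the free modules $\overline C_n=\overline\pi_n(X^n/X^{n-1})$, with the usual boundary map.

**Proposition 4.1.** *If $X$ is of type $(\delta,\gamma)$, then $\tilde H^{\gamma+*}_{G,\delta}(X;\overline T)$ is the cohomology of $\operatorname{Hom}(\overline C_*,\overline T)$. If $X$ is of type $(\mathscr L-\delta,-\gamma)$, then $\tilde H_{-\gamma+*}^{G,\mathscr L-\delta}(X;\overline T)$ is the homology of $\overline C_*\otimes_{\widehat\Pi_{\mathscr L-\delta}B}\overline T$.*

*Proof.* The cohomology of $\Sigma^nP_x$ is $\overline T(x)$, concentrated in degree $n$. By Proposition 2.5, so is the homology of $\Sigma^nP_x^\vee$. Both identifications are natural in the untwisted stable fundamental groupoid, the second because $D\psi_\gamma=\psi_{-\gamma}D$. The spectral sequence of the skeletal filtration is therefore concentrated on one line, where it is the stated complex.

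It converges because $X/X^n$ has no homology or cohomology in degrees at most $n$, while $X^n$ has none in degrees above $n+1$. For unions, the last statement follows from the Milnor exact sequence. ∎

**Remark 4.2.** In [CW, §§3.2–3.3], the chains of an ex-space $X$ are defined from a prespectrum $\Gamma$ indexed on a cofinal sequence of representations $V_i$. Each $\Gamma(V_i)$ is a complex with cells of type $(\delta,\gamma+V_i)$, and the structure maps are inclusions of subcomplexes. There are compatible maps $\Gamma(V_i)\to\Sigma^{V_i}X$ with the homotopy lifting property against all such cells. The chains are the colimit of the chains of the $\Gamma(V_i)$.

Thus $\Gamma_\infty=\operatorname{colim}\Sigma^{-V_i}\Gamma(V_i)$ is a CW spectrum of type $(\delta,\gamma)$ with exactly these chains. For $x\colon G/H\to B$ we have
$$\overline\pi_n\Gamma_\infty(x)=\operatorname{colim}_i\,[S^{\gamma(x)+V_i-\delta(G/H)+n},\Gamma(V_i)_x]^H,$$
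where the brackets denote based homotopy classes of $H$-maps to the homotopy fiber. The lifting property says that each term maps bijectively to the corresponding term for $X$. So $\Gamma_\infty\simeq X$ by Proposition 3.1, and Proposition 4.1 identifies our groups with those of [CW].

## 5. Products

Let $\overline A$ be the Burnside coefficient system, $\overline A(x)=\pi_0^H(S)=A(H)$. For $\delta=0$ and $\gamma=0$, its Eilenberg–Mac Lane spectrum $H\overline A$ is pulled back from a point. It is obtained from the sphere spectrum by attaching cells $G/J_+\wedge D^n$ with $n\ge2$.

**Lemma 5.1.** *Let $E=H\overline T^\gamma$. The identity of $E$ extends uniquely, up to homotopy, to a map $m\colon H\overline A\wedge E\to E$. On the fiber at $x\colon G/H\to B$, the resulting action of $\pi_0^H(H\overline A)=A(H)$ is the usual action of the Burnside ring on an $H$-spectrum.*

*Proof.* The cofiber of $E\to H\overline A\wedge E$ is built from spectra $\Sigma^nP_y\wedge G/J_+$ with $n\ge2$. It is 2-connective by Lemma 2.2(a). By Proposition 3.1, neither it nor its desuspension has a nonzero map to $E$, which gives the first statement. The second holds because every element of $\pi_0^H(H\overline A)$ comes from the sphere spectrum. ∎

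Let $\tau$ be a vector bundle over $B$. By (3.1),
$$\tilde{\mathscr H}^G_\tau(X;\overline A)=\langle X,S^{-\tau}\wedge H\overline A\rangle,\qquad\tilde H^{G,\mathscr L-\delta}_{\tau-\gamma}(X';\overline T)=\langle X',S^{-\tau}\wedge E\rangle.$$
Given a diagonal $d\colon X\to X'\wedge Y$, a map $u\colon Y\to E$, and a class $\mu\in\tilde{\mathscr H}^G_\tau(X;\overline A)$, the *cap product* $u\cap\mu$ is the image of $\mu$ under
$$X\odot(S^{-\tau}\wedge H\overline A)\xrightarrow{\ (1\wedge u)d\ }(X'\wedge E)\odot(S^{-\tau}\wedge H\overline A)\xrightarrow{\ m\ }X'\odot(S^{-\tau}\wedge E).$$
Once $m$ and a representative of $\mu$ are fixed, this defines a map of spectra
$$-\cap\mu\colon\operatorname{map}(Y,E)\to X'\odot(S^{-\tau}\wedge E),\tag{5.1}$$
natural in $(X',Y,d)$. Similarly, the *cup product* of $v\colon X'\to S^\tau\wedge H\overline A$ and $u$ is $(1\wedge m)(v\wedge u)d$.

**Remark 5.2.** These are the products of [CW, §3.7]. For the cap product, one there takes $X$, $X'$ and $Y$ to be CW of types $(\mathscr L,\tau)$, $(\mathscr L-\delta,\tau-\gamma)$ and $(\delta,\gamma)$. One then approximates the diagonal cellularly, as a $(G\times G)$-map over $B\times B$. By adjunction this makes $d$ a filtered map.

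A cocycle $u$ is represented by a map $Y/Y^{-1}\to E$. Hence $(1\wedge u)d$ takes $X^n$ to $(X')^n\wedge E$, and our product is induced by its effect on filtration quotients.

By Proposition 2.5, a chain of $X$ in degree $\tau$ with coefficients in $\overline A$ is an element of $\langle X^0/X^{-1},S^{-\tau}\rangle$. Since $m$ is unital, the effect on this chain is as follows. Push it forward along $d$ into the sum, over pairs of cells, of the groups
$$\langle P_x^{\mathscr L-\delta,\tau-\gamma}\wedge P_y^{\delta,\gamma},S^{-\tau}\rangle\cong\widehat\Pi_{\delta,\gamma}B(x,y).$$
Then apply the resulting morphisms to the values $u(y)\in\overline T(y)$. This is the chain-level formula of [CW]. For the cup product, the same argument says that we evaluate both cocycles on the cellular diagonal and let $\overline A$ act on $\overline T$, which is again their formula.

## 6. The Thom isomorphism and Poincaré duality

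### 6.1. The Thom isomorphism

Let $\tau$ be a $G$-vector bundle over $B$, with fiberwise Thom space $S^\tau$. By (3.1), $\tilde H_G^\tau(S^\tau;\overline A)\cong[S_B,H\overline A]$. An element of this group is a *Thom class* if its fiber at every $x\colon G/H\to B$ is a unit of $A(H)$.

**Theorem 6.1 (Thom isomorphism).** *Every $G$-vector bundle has a Thom class. For any Thom class $v$, the map*
$$v\cup-\colon H^\gamma_{G,\delta}(B;\overline T)\to\tilde H^{\tau+\gamma}_{G,\delta}(S^\tau;\overline T)$$
*is an isomorphism.*

*Proof.* The unit map $S_B\to H\overline A$ is a Thom class. With $E=H\overline T^\gamma$, (3.1) identifies both groups with $[S_B,E]$, and identifies $v\cup-$ with composition with $m(v\wedge1)\colon E\to E$. By Lemma 5.1, this map is multiplication by a unit on each fiber. It is therefore an equivalence. ∎

### 6.2. Poincaré duality

Let $M$ be a compact smooth $G$-manifold, possibly with boundary, and let $\tau$ be its tangent bundle. We take $B=M$. We use invariant tubular neighborhoods and collars, and fix a smooth equivariant embedding of $M$ in a representation $V$ [Br, Chapter VI].

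Let $x\colon G/H\to M$ be the inclusion of an interior orbit $O$, with normal representation $W$. Then $\tau(x)=\mathscr L(G/H)\oplus W$, and excision gives $M/(M-O)\simeq x_!S^W$. For any spectrum $F$ over $M$, the projection formula and Theorem 1.1 give
$$\pi_n\bigl(M/(M-O)\odot(S^{-\tau}\wedge F)\bigr)\cong\pi_n^G\bigl(G_+\wedge_H(S^{-\mathscr L(G/H)}\wedge F_x)\bigr)\cong\pi_n^H(F_x).\tag{6.1}$$
This is natural in the $H$-spectrum $F_x$. Taking $F=H\overline A$, we see that a class $\mu\in\mathscr H^G_\tau(M,\partial M;\overline A)$ has a local value $\mu_x\in A(H)$.

**Definition 6.2.** The class $\mu$ is a *fundamental class* if $\mu_x$ is a unit for every interior orbit.

The following lemma carries out the passage from orbits to all of $M$.

**Lemma 6.3.** *Let $F$ be a contravariant functor from compact invariant subsets of $M$ to spectra. Suppose that*

1. *$F(\emptyset)=0$ and $F(K\cup K')\simeq F(K)\times_{F(K\cap K')}F(K')$;*
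2. *$\operatorname{colim}F(K_i)\simeq F(\bigcap K_i)$ for every decreasing sequence $K_i$; and*
3. *$F$ vanishes on orbits.*

*Then $F=0$.*

*Proof.* The invariant polynomials on $V$ separate orbits and form a finitely generated algebra [We]. So there are continuous invariant functions $f_1,\dots,f_r\colon M\to\mathbb R$ that together separate orbits. We show, by downward induction on $j$, that $F(K)=0$ whenever $f_1,\dots,f_j$ are constant on $K$. For $j=r$, the set $K$ is an orbit or empty. The case $j=0$ is the lemma.

Assume the statement for $j$. Suppose that $f_1,\dots,f_{j-1}$ are constant on $K$ and that $0\ne z\in\pi_nF(K)$. For a compact interval $I$, put $K_I=K\cap f_j^{-1}(I)$. If $I$ has halves $I'$ and $I''$, then $F(K_{I'}\cap K_{I''})=0$ by induction. Hence
$$F(K_I)\simeq F(K_{I'})\times F(K_{I''}).$$
Start with an interval containing $f_j(K)$ and bisect repeatedly. We obtain nested intervals $I_i$, shrinking to a point $c$, such that $z$ is nonzero on every $K_{I_i}$. By (2), $z$ is nonzero on $K\cap f_j^{-1}(c)$. This contradicts the inductive hypothesis. ∎

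**Theorem 6.4 (Poincaré and Lefschetz duality).** *Every compact smooth $G$-manifold $M$ has a fundamental class. Let $\mu$ be any fundamental class, and let $\delta$ be a familial dimension function whose family contains the isotropy groups of $M$. Then, for every grading $\gamma$ and every coefficient system $\overline T$, the maps*
$$-\cap\mu\colon H^\gamma_{G,\delta}(M;\overline T)\to H_{\tau-\gamma}^{G,\mathscr L-\delta}(M,\partial M;\overline T),$$
$$-\cap\mu\colon H^\gamma_{G,\delta}(M,\partial M;\overline T)\to H_{\tau-\gamma}^{G,\mathscr L-\delta}(M;\overline T)$$
*are isomorphisms.*

*Proof.* Let $\nu$ be the normal bundle of $M$ in $V$. Collapsing onto an open tube around the interior of $M$ gives a map $S^V\to\rho_!(M/\partial M\wedge S^\nu)$, and hence a class in $\langle M/\partial M,S^{-\tau}\rangle$. Its local value at an interior orbit is represented by the collapse onto a tube around that orbit. This is the map $t$ of Theorem 1.1, so the local value is $1$. The unit $S_M\to H\overline A$ therefore takes the class to a fundamental class.

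Now let $\mu$ be any fundamental class, and put $E=H\overline T^\gamma$. For an invariant open set $U$, write $Q(U)=U/(U\cap\partial M)$. For a compact invariant set $K$, define
$$F^c(K)=\operatorname*{colim}_{U\supset K}\operatorname{map}(Q(U),E),\qquad F^h(K)=M/(M-K)\odot(S^{-\tau}\wedge E).$$
We shall prove that capping with $\mu$ is an equivalence $F^c(K)\to F^h(K)$ for every $K$.

*The map.* An invariant open cover by two sets gives a homotopy pushout on every fixed set. So $Q$ and $U\mapsto U_+$ take unions of two open sets to pushouts. For $K\subset U$, excision and the diagonal of $U$ give
$$d_{K,U}\colon Q(M)\to Q(M)/Q(M-K)\xleftarrow{\ \simeq\ }Q(U)/Q(U-K)\to M/(M-K)\wedge Q(U).$$
Each arrow is natural as $K$ shrinks and $U$ grows. By (5.1), we obtain a point of
$$\lim_{K\subset U}\operatorname{Map}\bigl(\operatorname{map}(Q(U),E),F^h(K)\bigr).$$
By the definition of $F^c$ as a colimit, this limit is the space of natural transformations $F^c\to F^h$. Let $F$ be the cofiber of the resulting transformation. We check the hypotheses of Lemma 6.3.

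*Unions and decreasing intersections.* The functor $F^h$ satisfies (1) and (2). Indeed, passing to complements turns them into statements about open covers and increasing open unions, and $\odot$ preserves colimits.

For $F^c$, let $U$ and $U'$ run through the invariant neighborhoods of $K$ and $K'$. The sets $U\cup U'$ and $U\cap U'$ are cofinal among the neighborhoods of $K\cup K'$ and $K\cap K'$. Thus (1) is a filtered colimit of Mayer–Vietoris squares. Condition (2) holds because every neighborhood of $\bigcap K_i$ contains some $K_i$. Hence $F$ satisfies (1) and (2).

*Orbits.* If $K$ is an orbit in $\partial M$, it has arbitrarily small neighborhoods of the form $U=G\times_H(W\times[0,\infty))$. The inclusions of $U\cap\partial M$ and of $U-K$ in $U$ are equivalences. So $F^c(K)=0=F^h(K)$.

If $K$ is an interior orbit $x\colon G/H\to M$, it has arbitrarily small neighborhoods $U=G\times_HW$ missing the boundary, and $Q(U)\simeq x_!S$. Thus $\pi_nF^c(K)=\pi_n^H(E_x)$. By (6.1), $\pi_nF^h(K)\cong\pi_n^H(E_x)$ as well.

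After contracting $U$ to $K$, the last arrow in $d_{K,U}$ is the natural map $x_!S^W\to x_!S^W\wedge x_!S$. For $u\colon S^n\to E_x$, its composite with the adjoint of $u$ is
$$x_!(1\wedge u)\colon\Sigma^nx_!S^W\to x_!(S^W\wedge E_x)\simeq x_!S^W\wedge E.$$
The naturality of (6.1) and Lemma 5.1 now give
$$u\cap\mu=m_x(\mu_x\wedge u)=\mu_x\cdot u.$$
Since $\mu_x$ is a unit, $F(K)=0$.

*Conclusion.* By Lemma 6.3, $F^c(K)\to F^h(K)$ is an equivalence for every $K$.

Take $K=M$. Then $d_{M,M}$ is the diagonal $M/\partial M\to M_+\wedge M/\partial M$, and we obtain the second isomorphism.

Next take $K$ to be the complement of an open collar. The inclusion $\partial M\to M-K$ is an equivalence. There is also a cofinal system of neighborhoods $U$ of $K$ that miss the boundary and for which $U\to M$ is an equivalence. Under these equivalences, $d_{K,U}$ is the diagonal $M/\partial M\to M/\partial M\wedge M_+$. This gives the first isomorphism. ∎

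For closed $M$, the cases $\delta=0$ and $\delta=\mathscr L$ are
$$H_G^\gamma(M;\overline T)\cong\mathscr H^G_{\tau-\gamma}(M;\overline T),\qquad\mathscr H_G^\gamma(M;\overline T)\cong H^G_{\tau-\gamma}(M;\overline T).$$
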